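\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\baselineskip=15.5pt

\title[Picard number of a non-Gorenstein toric Fano variety]{On the Picard
number of a non-Gorenstein toric Fano variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a positive integer. We prove that the largest Picard number of a
$\mathbb Q$--factorial toric Fano variety of dimension $n$ and Gorenstein
index $k$ grows like $n^k$. If instead the pseudo-index is bounded below by
a real number $0<\iota\leq 1$, then it grows like
$n^{\lfloor 1/\iota\rfloor}$. We also show that, without
$\mathbb Q$--factoriality, the growth is linear for $\iota=1$ and at least
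exponential for every $\iota<1$. Exponential growth occurs already for
canonical singularities of index two.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Fano variety of dimension $n$, that is, a normal
projective variety such that $-K_X$ is an ample $\mathbb Q$--Cartier divisor.
Its Picard number will be denoted by $\rho(X)$. The \emph{index} of $X$ will
always mean the Gorenstein index, which is the least positive integer $k$ such
that $kK_X$ is Cartier. The \emph{pseudo-index} $\iota_X$ is the least degree
of $-K_X$ on a rational curve; so $\iota_X\geq 1/k$.

Casagrande proved in \cite{Ca} that if $X$ is toric, $\mathbb Q$--factorial
and of index one, then
\begin{itemize}
\item $\rho(X)\leq 2n$, and
\item $\rho(X)(\iota_X-1)\leq n$.
\end{itemize}
The first inequality had been conjectured by Batyrev for smooth $X$. Recently
He and Nill \cite{HN} showed that it holds without
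$\mathbb Q$--factoriality. The second one is the generalized Mukai inequality.
Fujita \cite{Fj} extended it to $\mathbb Q$--factorial toric Fano varieties
of any index, and the preprint \cite{Op} proves it for all Fano manifolds.

These results give no information when the index is at least two and
$\iota_X\leq 1$. There are only finitely many toric Fano varieties of given
dimension and index \cite{BB}. The problem is to find how their Picard numbers
grow with the dimension, and in particular whether a linear bound holds for
each fixed index. For a fixed index $k\geq 2$ we know of no earlier polynomial
bound, and of no earlier example with superlinear growth.

We solve this problem for $\mathbb Q$--factorial varieties (Theorem
\ref{thm1}). The largest Picard number of a $\mathbb Q$--factorial toric Fano
variety of dimension $n$
\begin{itemize}
\item with index $k\geq 2$ lies between $(1-o(1))(n/k)^k$ and $(1+o(1))n^k$,
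and
\item with pseudo-index at least $\iota$, where $0<\iota\leq 1$, has the order
of magnitude $n^{\lfloor 1/\iota\rfloor}$.
\end{itemize}
So the linear bound fails in index two, and it holds precisely when
$\iota>1/2$. The upper bounds come from a single inequality (Proposition
\ref{prop1}), of which the two inequalities of Casagrande are special cases.

Our second result (Theorem \ref{thm2} and Corollary \ref{cor1}) concerns
arbitrary toric Fano varieties. Here the linear bound holds for $\iota=1$, but
for every $\iota<1$ there is not even a polynomial bound. In particular, for
each even $d\geq 2$ we construct a toric Fano variety of dimension $3d$, with
canonical singularities and index two, whose Picard number is at least $2^d$.

\section{Preliminaries and notation}\label{se2}

We use \cite{CLS} as the reference for toric varieties.

Let $P$ be a polytope of dimension $n$ in a real affine space $E$ of dimension
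$n$. Fix a point $o$ in the interior of $P$, and regard $E$ as a vector space
with origin $o$. For a facet $F$ of $P$, let $x_F$ be the affine function on
$E$ such that
$$
x_F|_F\,=\,0\qquad\text{and}\qquad x_F(o)\,=\,1\, .
$$
Then $v_F:=x_F-1$ is a linear function on $E$. A vertex of $P$ is called
\emph{simple} if it lies on exactly $n$ facets, and $P$ is called simple if
all its vertices are simple.

Let $N\subset E^*$ be a lattice which contains every $v_F$ as a primitive
vector, and let $M\subset E$ be the dual lattice. The normal fan of $P$
defines a toric Fano variety $X=X(P,N)$, and every toric Fano variety is of
this form. The invariant prime divisors $D_F$ correspond to the facets, and
$P$ is the polytope of $-K_X=\sum_F D_F$. We need the following facts; see
\cite[\S\S\,4.2, 6.2, 6.3, 11.4]{CLS}.

\begin{enumerate}
\item[(a)] A divisor $\sum_F a_FD_F$ with rational coefficients is
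$\mathbb Q$--Cartier if and only if for each vertex $p$ there is
$m_p\in M_{\mathbb Q}$ such that $v_F(m_p)=-a_F$ for all $F\ni p$. It is
$\mathbb Q$--linearly trivial if and only if all the $m_p$ coincide. These
$\mathbb Q$--Cartier divisors form a vector space $\mathcal D$ of dimension
$\rho(X)+n$.

\item[(b)] The variety $X$ is $\mathbb Q$--factorial if and only if $P$ is
simple. In that case $P$ has $\rho(X)+n$ facets.

\item[(c)] The divisor $kK_X$ is Cartier if and only if $kp\in M$ for every
vertex $p$.

\item[(d)] An edge $[p,p']$ of $P$ corresponds to an invariant rational curve
$C$, and $p'-p=(-K_X\cdot C)\,e$ for a primitive vector $e\in M$. If
$\iota>0$ is rational and all differences of vertices lie in $\iota M$, then
$-K_X\sim_{\mathbb Q}\iota H$ for an ample Cartier divisor $H$.

\item[(e)] The variety $X$ has canonical singularities if and only if
$\min_P\psi\leq -1$ for every nonzero $\psi\in N$.
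\end{enumerate}

In our examples $P$ and $o$ will be rational, and $N$ will be the lattice
generated by the $v_F$. Then
\begin{equation}\label{eqM}
M\,=\,\{m\in E\,\mid\, x_F(m)\in\mathbb Z\ \text{ for every facet } F\}\, .
\end{equation}
To check that $v_F$ is primitive, it is enough to find points of $M$ at which
the values of $v_F$ have greatest common divisor one.

The polytopes will be obtained by cutting off vertices, as follows.

\begin{lemma}\label{lem1}
Let $Q$ be a polytope of dimension $n\geq 2$, and let $S$ be a set of simple
vertices of $Q$. For each $p\in S$, let $f_p$ be an affine function with
$f_p(p)=-1$. Assume that $f_p(p')>0$ for every vertex $p'\neq p$, and that
$f_p(p')>1$ if moreover $p'\in S$. Set
$$
P\,=\,\{x\in Q\,\mid\, f_p(x)\geq 0\ \text{ for all } p\in S\}\, .
$$
Then
\begin{enumerate}
\item the facets of $P$ are given by the facets of $Q$ and by the equations
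$f_p=0$, $p\in S$, and
\item the vertices of $P$ are the vertices of $Q$ outside $S$, near which $P$
coincides with $Q$, and the points where the hyperplanes $f_p=0$ meet the
edges of $Q$ at $p$. The latter vertices are simple.
\end{enumerate}
\end{lemma}

\begin{proof}
The hyperplane $f_p=0$ separates $p$ from all the other vertices. Hence
$\Delta_p:=Q\cap\{f_p\leq 0\}$ is the simplex spanned by $p$ and one interior
point of each of the $n$ edges at $p$. Take $p'\in S\setminus\{p\}$. The
function $f_{p'}$ is positive on every edge which does not contain $p'$. If
$[p,p']$ is an edge, then $f_p$ and $f_{p'}$ are both positive at its
midpoint. So $f_{p'}$ is positive at all the vertices of $\Delta_p$.
Therefore the simplices $\Delta_p$ are pairwise disjoint, and the cuts can be
made independently. Both statements are clear for a single cut at a simple
vertex.
\end{proof}

\section{Choice of a vertex of the anticanonical polytope}\label{se3}

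Throughout this section, $X=X(P,N)$ is a toric Fano variety of dimension $n$,
and $\iota$ is a real number with $0<\iota\leq\iota_X$. For a vertex $p$ and a
facet $F$, let $\delta(p,F)$ be the least number of edges in a path from $p$
to a vertex of $F$.

\begin{lemma}\label{lem2}
Let $F$ be a facet of $P$.
\begin{enumerate}
\item If $[p,p']$ is an edge and $x_F(p')<x_F(p)$, then
$x_F(p')\leq x_F(p)-\iota$.
\item For every vertex $p$ we have $x_F(p)\geq\iota\,\delta(p,F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (d), we have $x_F(p')-x_F(p)=(-K_X\cdot C)\,v_F(e)$, where $v_F(e)$ is an
integer and $-K_X\cdot C\geq\iota$. This gives (1). At a vertex outside $F$
the function $x_F$ is not minimal, so it decreases along some edge. Following
such edges we reach $F$, and by (1) this takes at most $x_F(p)/\iota$ steps.
This gives (2).
\end{proof}

For any set $\mathcal B$ of facets, the affine function
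$\sum_{F\in\mathcal B}x_F$ has the value $|\mathcal B|$ at $o$. So there is a
vertex $p$ such that
\begin{equation}\label{eqsp}
\sum_{F\in\mathcal B}x_F(p)\,\leq\,|\mathcal B|\, .
\end{equation}
This choice of vertex is, in dual form, the one made by Casagrande \cite{Ca}.
She combines it with a lemma of Nill \cite{Ni}, which controls the facets at
one step from $p$. We count the facets at any number of steps.

\begin{proposition}\label{prop1}
Assume that $X$ is $\mathbb Q$--factorial. Then for every integer $k\geq 0$,
$$
\bigl((k+1)\iota-1\bigr)\,\rho(X)\,\leq\,
n+\iota\sum_{j=1}^{k}(k+1-j)\,n(n-1)^{j-1}\, .
$$
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the set of all facets, so that $|\mathcal B|=\rho(X)+n$,
and choose $p$ as in \eqref{eqsp}. Let $n_j$ be the number of facets $F$ with
$\delta(p,F)=j$. As $P$ is simple, we have $n_0=n$.

Let $\delta(p,F)=j\geq 1$, and take a shortest path from $p$ to $F$. Then $F$
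is the unique facet which contains the last vertex of the path but not the
previous one. So the path determines $F$. Each vertex lies on $n$ edges, and a
shortest path does not turn back. Hence $n_j\leq n(n-1)^{j-1}$.

From \eqref{eqsp} and Lemma \ref{lem2}(2) we get
$$
|\mathcal B|\,\geq\,\iota\sum_{F}\min\{\delta(p,F),\,k+1\}
\,=\,\iota\Bigl((k+1)|\mathcal B|-\sum_{j=0}^{k}(k+1-j)\,n_j\Bigr)\, .
$$
Substituting $|\mathcal B|=\rho(X)+n$ and the bounds for the $n_j$ gives the
proposition.
\end{proof}

For $k=0$ this is the generalized Mukai inequality, and for $k=\iota=1$ it
says that $\rho(X)\leq 2n$. In index two, taking $k=2$ and $\iota=1/2$, it
says that $\rho(X)\leq n^2+3n$.

The next proposition is needed only to locate the threshold in Corollary
\ref{cor1}. In index one it is weaker than the theorem of He and Nill
\cite{HN}.

\begin{proposition}\label{prop2}
If $\iota_X\geq 1$, then $\rho(X)\leq 3n$, whether or not $X$ is
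$\mathbb Q$--factorial.
\end{proposition}

\begin{proof}
We may assume that $n\geq 2$. Choose a set $\mathcal B$ of facets such that
the coefficients $a_F$, $F\in\mathcal B$, form a basis of $\mathcal D^*$. Then
$|\mathcal B|=\rho(X)+n$. Choose $p$ as in \eqref{eqsp}. By Lemma
\ref{lem2}(2), no $x_F$ takes a value strictly between $0$ and $1$ at a
vertex. Split $\mathcal B$ into $\mathcal B_0$, $\mathcal B_1$ and
$\mathcal B_2$ according as $x_F(p)=0$, $1\leq x_F(p)<2$ or $x_F(p)\geq 2$.
Then \eqref{eqsp} gives $|\mathcal B_2|\leq|\mathcal B_0|$. The $a_F$ with
$F\in\mathcal B_0$ are linear functions of $m_p$, and hence
$|\mathcal B_0|\leq n$.

By Steinitz's theorem (see \cite{DGK}), an interior point of a polytope of
dimension $n-1$ is interior to the convex hull of at most $2(n-1)$ of its
vertices. Applying this to the vertex figure at $p$, we find neighbours
$p_1,\ldots,p_t$ of $p$, with $t\leq 2n$, such that $o-p$ is interior to the
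cone spanned by the vectors $p_i-p$.

Let $F\in\mathcal B_1$. The nonzero linear function $v_F$ satisfies
$v_F(o-p)\leq 0$. So $v_F(p_i-p)<0$ for some $i$. By Lemma \ref{lem2}(1) we
have $x_F(p_i)<1$, and therefore $p_i\in F$. Now for any divisor in
$\mathcal D$, the vector $m_{p_i}-m_p$ is killed by $v_G$ for every facet $G$
containing $[p,p_i]$, so it equals $\lambda_i(p_i-p)$ for a scalar
$\lambda_i$. Thus the $a_F$ with $F\in\mathcal B_0\cup\mathcal B_1$ are linear
functions of $(m_p,\lambda_1,\ldots,\lambda_t)$. Consequently
$|\mathcal B_0|+|\mathcal B_1|\leq 3n$, and $|\mathcal B|\leq 4n$.
\end{proof}

\section{$\mathbb Q$--factorial varieties of index $k$}\label{se4}

We now show that the exponent given by Proposition \ref{prop1} is attained.
We start with a polytope which is combinatorially a product of $k$ simplices,
and cut off $m^k$ of its vertices, keeping all the vertices integral. The
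index then depends on the position of $o$. We place $o$ so that each of its
coordinates is a \emph{unit fraction}, meaning the reciprocal of a positive
integer, while each of the $m^k$ cutting functions takes the value $k$ at $o$.

\begin{lemma}\label{lem3}
For every integer $D\geq 2$, the number $2-1/D$ is a sum of $s$ unit
fractions, not necessarily distinct, where
$2\leq s\leq 2\lceil\log_2D\rceil+1$.
\end{lemma}

\begin{proof}
This is the classical binary method. Set $e=\lceil\log_2D\rceil$, and write
$2^e(D-1)=aD+b$ with $0\leq b<D$. Then $0\leq a,b<2^e$, they are not both
zero, and
$$
2-\frac1D\,=\,1+\frac{a}{2^e}+\frac{b}{2^eD}\, .
$$
Each nonzero binary digit of $a$ or of $b$ contributes one unit fraction.
\end{proof}

\begin{proposition}\label{prop3}
Fix $k\geq 2$. For every $m\geq 2$ there is a $\mathbb Q$--factorial toric
Fano variety $X$ of index $k$ such that
$$
\rho(X)\,=\,m^k+k\qquad\text{and}\qquad\dim X\,=\,km+O(\log m)\, ,
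$$
where the implied constant depends only on $k$.
\end{proposition}

\begin{proof}
Set $r=k-1$, $L=(r+2)m-3$ and $\tau=1/(3L)$. Using Lemma \ref{lem3}, write
$$
2-\tau\,=\,t_1+\cdots+t_s\, ,
$$
where the $t_l$ are unit fractions, $s\geq 2$ and $s=O(\log m)$.

Take $k$ blocks of real coordinates. Block $0$ consists of
$z_1,\ldots,z_m,w_1,\ldots,w_s$. For $1\leq a\leq r$, block $a$ consists of
$y_{a,1},\ldots,y_{a,m},u_{a,1},\ldots,u_{a,3r}$. Write $W=\sum_lw_l$. Let $E$
be the affine space defined by the $k$ equations
\begin{equation}\label{eqE}
\sum_jz_j+3W\,=\,6\, ,\qquad
\sum_iy_{a,i}+\sum_lu_{a,l}\,=\,3-W\quad(1\leq a\leq r)\, .
\end{equation}
Its dimension is $n=km+3r^2+s-k$. Let $Q\subset E$ be the polytope on which
all the $n+k$ coordinates are non-negative.

On $Q$ we have $1\leq 3-W\leq 3$. Dividing the blocks $1,\ldots,r$ by $3-W$,
we see that $Q$ is combinatorially a product of $k$ simplices; in particular
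it is simple. A vertex has exactly one nonzero coordinate in each block, and
two vertices are adjacent if the position of this coordinate differs in
exactly one block. There are two kinds of vertices:
\begin{itemize}
\item some $z_j$ equals $6$, and the other nonzero coordinates equal $3$;
\item some $w_l$ equals $2$, and the other nonzero coordinates equal $1$.
\end{itemize}

Let $S$ be the set of the $m^k$ vertices whose nonzero coordinates are of the
form $z_j,y_{1,i_1},\ldots,y_{r,i_r}$. For such a vertex $p$, let $f_p+1$ be
the sum of the coordinates which vanish at $p$. By \eqref{eqE},
\begin{equation}\label{eqf}
f_p\,=\,k+(r+2)(2-W)-z_j-\sum_{a=1}^ry_{a,i_a}\, .
\end{equation}
We have $f_p(p)=-1$. At every other vertex of the first kind $f_p\geq 2$, and
at every vertex of the second kind $f_p\geq k-r=1$. So Lemma \ref{lem1}
applies, and it produces a simple polytope $P$ with $n+k+m^k$ facets.

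Every vertex of $P$ has integer coordinates. Indeed, the new vertices near $p$
are obtained from $p$ by one of the following changes:
\begin{itemize}
\item $y_{a,i_a}$ becomes $2$, and another coordinate of block $a$ becomes
$1$;
\item $z_j$ becomes $5$, and another $z_{j'}$ becomes $1$;
\item $z_j$ becomes $3$, some $w_l$ becomes $1$, and every $y_{a,i_a}$ becomes
$2$.
\end{itemize}

Define the point $o$ by
$$
z_j=\frac1{mL}\, ,\quad w_l=t_l\, ,\quad y_{a,i}=\frac1{3rm}\, ,\quad
u_{a,l}=\frac1{3r}\ \ (l<3r)\, ,\quad u_{a,3r}=\tau\, .
$$
At this point $W=2-\tau$ and $\sum_jz_j=3\tau$, and each of the blocks
$1,\ldots,r$ has sum $1+\tau$. So $o\in E$. As $(r+2)m=L+3$, formula
\eqref{eqf} gives
$$
f_p(o)\,=\,k+\frac{L+3}{3mL}-\frac1{mL}-\frac1{3m}\,=\,k
$$
for all $p\in S$. Hence $o$ is interior to $P$. Moreover, each $x_F$ is either
an integer multiple of a coordinate, or else one of the functions $f_p/k$.

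Let $N$ be the lattice generated by the $v_F$. We check that they are
primitive. By \eqref{eqM}, an integral point of $E$ belongs to $M$ if all the
$f_p$ are divisible by $k$ at that point. Let $q$ be a vertex whose nonzero
coordinates are of the form $w_l,u_{1,l_1},\ldots,u_{r,l_r}$. Then $f_p(q)=k$
for all $p$, so $q\in M$. Every coordinate vanishes at some such $q$, because
$s\geq 2$ and $3r\geq 2$. The corresponding $v_F$ takes the value $-1$ at $q$,
so it is primitive.

Next take $p\in S$. Let $q'\in E$ be obtained from $q$ by setting
$y_{1,i_1}=k$ and $u_{1,l_1}=1-k$. By \eqref{eqf}, each $f_{p'}(q')$ is $0$ or
$k$, and $f_p(q')=0$. So $q'\in M$, and $f_p/k-1$ takes the value $-1$ at
$q'$. Thus all the $v_F$ are primitive.

Therefore $X=X(P,N)$ is a toric Fano variety. By (b) it is
$\mathbb Q$--factorial, and $\rho(X)=m^k+k$. At a vertex of $P$ all the $v_F$
take values in $\frac1k\mathbb Z$, so $kK_X$ is Cartier by (c). Finally,
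$f_p=1$ at the vertex whose nonzero coordinates are
$w_1,y_{1,i_1},\ldots,y_{r,i_r}$. Hence the index is exactly $k$.
\end{proof}

\begin{theorem}\label{thm1}
Consider $\mathbb Q$--factorial toric Fano varieties of dimension $n$, where
$n$ tends to infinity.
\begin{enumerate}
\item For a fixed integer $k\geq 2$, the largest Picard number among those of
index $k$ is at least $(1-o(1))(n/k)^k$ and at most $n^k+O(n^{k-1})$.
\item For a fixed real number $0<\iota\leq 1$, the largest Picard number among
those of pseudo-index at least $\iota$ lies between two positive constant
multiples of $n^{\lfloor 1/\iota\rfloor}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $X$ has index $k$, then Proposition \ref{prop1} with $\iota=1/k$ gives
$$
\rho(X)\,\leq\,kn+\sum_{j=1}^k(k+1-j)\,n(n-1)^{j-1}\,=\,n^k+O(n^{k-1})\, .
$$
Conversely, for large $n$ we can choose $m=n/k-O(\log n)$ such that the
variety in Proposition \ref{prop3} has dimension at most $n$. Its product with
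a suitable projective space has dimension $n$ and index $k$, it is
$\mathbb Q$--factorial, and its Picard number exceeds $m^k$. This proves (1).

For (2), set $k=\lfloor 1/\iota\rfloor$. Then $(k+1)\iota>1$, so Proposition
\ref{prop1} gives the upper bound. If $k\geq 2$, the varieties just
constructed have pseudo-index at least $1/k\geq\iota$, and they give the lower
bound. If $k=1$, the lower bound is given by $(\mathbb P^1)^n$.
\end{proof}

\section{Varieties which are not $\mathbb Q$--factorial}\label{se5}

A vertex which is not simple can have exponentially many neighbours. The proof
of Proposition \ref{prop2} could ignore most of them, because there a facet not
containing $p$ is at least as far from $p$ as it is from $o$. The following
construction exploits the failure of this property for $\iota<1$.

\begin{theorem}\label{thm2}
Let $k\geq 2$, and let $d$ be a positive multiple of $k$. There is a toric
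Fano variety $X$ of dimension $(2k-1)d$ such that
\begin{enumerate}
\item $X$ has index $k$, and $-K_X\sim_{\mathbb Q}(1-\frac1k)H$ for an ample
Cartier divisor $H$,
\item $\rho(X)\geq 2^d$, and
\item $X$ has canonical singularities if $k=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\iota=1-1/k$, $q=(k-1)d$ and $s=2q-1$. Let $E$ be the affine space with
coordinates $\eta_0,\ldots,\eta_d,w_1,\ldots,w_s$. Its dimension is
$n=(2k-1)d$. Write $z=2-\sum_lw_l$, and let $Q$ be the polytope defined by
$$
w_l\,\geq\,0\quad(1\leq l\leq s)\, ,\qquad
z\pm\eta_a\,\geq\,0\quad(0\leq a\leq d)\, .
$$
It is the join of a simplex and a cube. The vertices of the simplex are the
points $A_l$ at which $w_l=2$ and all the other coordinates vanish. The
vertices of the cube are the points $p_\epsilon$, for
$\epsilon\in\{\pm1\}^{d+1}$, at which $w=0$ and $\eta=-2\epsilon$. Each
$p_\epsilon$ is simple. Its neighbours are the $s$ points $A_l$ and its $d+1$
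neighbours in the cube.

Let $S$ be the set of the $2^d$ vertices $p_\epsilon$ with $\epsilon_0=1$, and
for these define
$$
f_\epsilon\,=\,1+dz+\sum_{a=0}^d\epsilon_a\eta_a\, .
$$
This function equals $-1$ at $p_\epsilon$, it is at least $3$ at the other
vertices of the cube, and it equals $1$ at every $A_l$. Let $P$ be the
polytope given by Lemma \ref{lem1}. The new vertices are the midpoints of the
edges $[p_\epsilon,A_l]$, and the points at distance one from $p_\epsilon$ on
the edges of the cube. So all the vertices of $P$ have integer coordinates.

Let $o$ be the point with $\eta=0$ and $w_l=1/q$ for all $l$. Then $z(o)=1/q$
and $f_\epsilon(o)=1+d/q=1/\iota$. Hence $o$ is interior to $P$, and the
functions $x_F$ are
\begin{equation}\label{eqx}
q\,w_l\, ,\qquad q\,(z\pm\eta_a)\, ,\qquad \iota f_\epsilon\, .
\end{equation}

Let $N$ be the lattice generated by the $v_F=x_F-1$. To see that they are
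primitive, consider the following points. The point $\mu_l$ is obtained from
$o$ by setting $w_l=2/q$ and $\eta_0=1/(k-1)$; note that $z(\mu_l)=0$. The
point $\mu$ is obtained from $o$ by setting $\eta_0=1/\iota$. The values of
the $v_F$ at these points are
$$
\begin{array}{c|ccccc}
 & qw_l-1 & qw_{l'}-1 & q(z\pm\eta_0)-1 & q(z\pm\eta_a)-1 &
\iota f_\epsilon-1\\ \hline
\mu_l & 1 & 0 & \pm d-1 & -1 & 0\\
\mu & 0 & 0 & \pm kd & 0 & 1
\end{array}
$$
where $l'\neq l$ and $a\geq 1$. They are integers, so $\mu_l$ and $\mu$ lie in
$M$. As $k$ divides $d$, the integer $\pm d-1$ is prime to $kd$. It follows
that every $v_F$ is primitive. Set $X=X(P,N)$.

We have $q=\iota kd$. So at a vertex of $P$, each function in \eqref{eqx}
takes a value in $\iota\mathbb Z\subset\frac1k\mathbb Z$. Therefore $kK_X$ is
Cartier, and all differences of vertices lie in $\iota M$. Also,
$\iota f_\epsilon-1$ equals $-1/k$ at $A_l$. In view of (c) and (d), this
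proves (1).

Let $D_\epsilon$ be the divisor of the facet $f_\epsilon=0$. All the vertices
of this facet are simple, so $D_\epsilon$ is $\mathbb Q$--Cartier by (a).
Suppose that $\sum c_\epsilon D_\epsilon$ is $\mathbb Q$--linearly trivial.
Then it is defined by a single $m\in M_{\mathbb Q}$, and $v_F(m)=0$ for all
the facets $F$ coming from $Q$. These $v_F$ span $E^*$. Hence $m=0$, and all
the $c_\epsilon$ vanish. So the $2^d$ classes of the $D_\epsilon$ are linearly
independent in ${\rm Pic}(X)_{\mathbb Q}$. This proves (2).

To prove (3), let $k=2$, so that $q=d\geq 2$ and $s=2d-1$. Use the linear
coordinates $\eta_a$ and $\omega_l:=dw_l-1$, and set
$h:=dz-1=-\sum_l\omega_l$. The generators of $N$ are
$$
\omega_l\, ,\qquad h\pm d\eta_a\, ,\qquad
\frac12\Bigl(h+\sum_a\epsilon_a\eta_a\Bigr)\, .
$$
So any $\psi\in N$ has the form $\sum_lb_l\omega_l+\sum_ac_a\eta_a$, where the
coefficients either all lie in $\mathbb Z$, or all lie in
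$\frac12+\mathbb Z$. Assume that $\psi\neq 0$. Choose $l$ such that $b:=b_l$
is the least of $b_1,\ldots,b_s$, and set
$$
\beta\,=\,\sum_{l'}(b_{l'}-b)\,\geq\,0\, ,\qquad
\gamma\,=\,\sum_a|c_a|\, .
$$
Choose $\epsilon\in\{\pm1\}^{d+1}$ with $\epsilon_ac_a=|c_a|$ for all $a$, and
let $B$ be the midpoint of $[p_\epsilon,A_l]$. It lies in $P$, whether or not
$p_\epsilon\in S$. At both $A_l$ and $B$ we have $\omega_{l'}=-1$ for
$l'\neq l$, while $h(A_l)=-1$ and $h(B)=d-1$. Hence
$$
\psi(A_l)\,=\,b-\beta\, ,\qquad \psi(B)\,=\,-(d-1)b-\beta-\gamma\, .
$$
If $b\leq -1$, then $\psi(A_l)\leq -1$. So assume that $b>-1$. If the
coefficients are integers, then $b$, $\beta$ and $\gamma$ are non-negative
integers, not all zero, and so $\psi(B)\leq -1$. Otherwise $b\geq-\frac12$ and
$\gamma\geq\frac{d+1}2$, and so
$$
\psi(B)\,\leq\,\frac{d-1}2-\frac{d+1}2\,=\,-1\, .
$$
Now (3) follows from (e).
\end{proof}

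\begin{corollary}\label{cor1}
Fix a real number $0<\iota\leq 1$, and consider toric Fano varieties of
dimension $n$ and pseudo-index at least $\iota$.
\begin{enumerate}
\item If $\iota=1$, their Picard numbers are at most $3n$.
\item If $\iota<1$, there is a constant $c>1$ such that for every large $n$
one of them has Picard number at least $c^n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Proposition \ref{prop2}. For Part (2), fix $k\geq 2$ with
$1-1/k\geq\iota$, and let $d$ be the largest multiple of $k$ such that
$(2k-1)d\leq n$. Take the product of the variety in Theorem \ref{thm2} with
the projective space of dimension $n-(2k-1)d$. It has pseudo-index at least
$\iota$, and Picard number at least $2^{n/(2k-1)-k}$.
\end{proof}

\begin{remark}
For $k=2$ and $d=6$, Theorem \ref{thm2} gives a canonical toric Fano variety
of dimension $18$ with $2K_X$ Cartier and $\rho(X)\geq 64$. By \cite{HN}, a
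toric Fano variety of this dimension with $K_X$ Cartier has $\rho(X)\leq 36$.
\end{remark}

\begin{remark}
We have not determined the leading constant in Theorem \ref{thm1}(1), nor an
upper bound to match Corollary \ref{cor1}(2). We also do not know whether
superlinear growth is possible in a fixed index for varieties which are both
$\mathbb Q$--factorial and canonical. All our examples are singular, so they
do not decide whether the Picard number of a Fano manifold is bounded linearly
in its dimension.
\end{remark}

\end{document}
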